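\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\bf R}}
\newcommand{\Ind}{\mathrm{Ind}_F}
\newcommand{\I}{\mathcal I}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}
\title{Index and codimension of self-shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the codimension of a self-shrinker of the mean curvature flow in terms of its instability, in every dimension and with no hypothesis on its topology. If the second fundamental form is bounded, the index is at least an affine function of the codimension, with coefficients that do not depend on the entropy. With no bound on the curvature, we prove an integral inequality which is an equality on the round sphere. It shows that a stable self-shrinker can have large codimension only if it is almost minimal on a set of large volume. Finally, we show that no stable self-shrinker of codimension at least two has an irreducible symmetry group containing the antipodal map.
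\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main definitions}

An immersed submanifold $x:\Sigma^m\to\R^n$ is critical for the weighted volume
$$
\vol_f(\Sigma)=\int_\Sigma e^{-f}\,d\mu,\qquad f=\frac{|x|^2}{2},
$$
exactly when its mean curvature vector satisfies
\begin{equation}\label{SS}
H=-x^\perp .
\end{equation}
Such submanifolds are called {\it self-shrinkers}. Here $A(X,Y)=(D_XY)^\perp$ is the second fundamental form and $H=\mathrm{tr}A$. For a normal vector $V$ we write $A^V=\scal AV$.

Throughout the paper $\Sigma$ is connected, without boundary and properly immersed. It then has Euclidean volume growth, and so finite weighted volume (see \cite{DX}, \cite{CZ}). We also assume that $\Sigma$ is not contained in a proper linear subspace of $\R^n$, and that its {\it codimension}
$$
k=n-m
$$
is positive. We use the probability measure $d\sigma=\vol_f(\Sigma)^{-1}e^{-f}d\mu$, and we denote the inner product and the norm of $L^2(d\sigma)$ by $(\cdot,\cdot)$ and $\norm\cdot$.

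Up to a positive factor, the second variation of $\vol_f$ along a compactly supported normal field $V$ is
$$
Q(V)=\int_\Sigma\Big(|\nabla^\perp V|^2-|A^V|^2-|V|^2\Big)\,d\sigma=(L_fV,V).
$$
The stability operator $L_f$ has some trivial negative directions, which come from translations and dilations: for all $a\in\R^n$,
\begin{equation}\label{trivial}
L_fa^\perp=-a^\perp,\qquad L_fH=-2H.
\end{equation}
These variations only change the place and the time of the singularity modelled on $\Sigma$. To discount them, let $\pi_1$ and $\pi_2$ be the $L^2$-projections onto the mutually orthogonal spaces $\{a^\perp:a\in\R^n\}$ and $\R H$, and set
\begin{equation}\label{QF}
Q_F(V)=Q(V)+\norm{\pi_1V}^2+2\norm{\pi_2V}^2 .
\end{equation}
This is the second variation of the $F$-functional of Colding and Minicozzi, maximized over the variations of its centre and its scale (see \cite{CM1}, \cite{ALW}, \cite{AS}, \cite{LL}). One says that $\Sigma$ is {\it $F$-stable} if $Q_F\geq0$. The {\it $F$-index} $\Ind(\Sigma)$ is the supremum of the dimensions of the spaces of compactly supported normal fields on which $Q_F$ is negative definite.

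We will also use the {\it total instability}
$$
\I(\Sigma)=\sup\Big\{-\sum_jQ_F(V_j)\Big\}\in[0,\infty],
$$
where the supremum runs over all finite, possibly empty, orthonormal families of compactly supported normal fields. Thus $\Sigma$ is $F$-stable if and only if $\I(\Sigma)=0$. When $\Sigma$ is compact, $\Ind(\Sigma)$ counts the negative eigenvalues of $L_f$ which remain after the eigenfields \eqref{trivial} are removed, and $\I(\Sigma)$ is the sum of their absolute values.

\subsection{Stable self-shrinkers}

The $F$-stable self-shrinkers are the candidates for the singularities that survive a perturbation of the initial data. Colding and Minicozzi proved in \cite{CM1} that the only embedded $F$-stable hypersurfaces are the round sphere and the hyperplanes. In higher codimension, classification theorems are available under further assumptions, for instance that the principal normal is parallel (see \cite{ALW}, and also \cite{AS}, \cite{LL}). The list is longer in general: Braxton, Lee and Zhu \cite{BLZ} have recently shown that a self-shrinking M\"obius band in $\R^4$ is $F$-stable.

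In the absence of a classification, a basic question is how many ambient dimensions a stable singularity can occupy. Colding and Minicozzi proved in \cite{CM2} that every self-shrinker satisfies
\begin{equation}\label{CMbound}
n\leq C_m\,\lambda(\Sigma),
\end{equation}
where $\lambda(\Sigma)=(2\pi)^{-m/2}\vol_f(\Sigma)$ is the entropy. In \cite{CM3} they considered closed surfaces of genus $g$ which are $F$-stable in a Euclidean space of large enough dimension. They bounded the entropy of these surfaces, and hence their codimension, by $C(1+g)$, and they conjectured that this theorem extends to complete stable self-shrinkers of any dimension. Their proof rests on conformal eigenvalue estimates which are special to surfaces.

\subsection{Main results}

For hypersurfaces, a complicated self-shrinker is known to be very unstable. Following the method of Ros \cite{Ros} and Savo \cite{Sav}, Impera, Rimoldi and Savo \cite{IRS} bounded the index of a compact self-shrinking hypersurface from below by an affine function of its first Betti number. Our first result is an estimate of the same type, in which the codimension takes the place of the Betti number.

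\begin{theoremA}\label{thmA}
Let $\Sigma^m$ be a self-shrinker of codimension $k$, and assume that $|A|\leq\Lambda$ for some $\Lambda\geq1$. Then
\begin{equation}\label{eqA}
k\leq 300\,\Lambda^4\big(m+2+\I(\Sigma)\big).
\end{equation}
In particular,
\begin{equation}\label{eqA2}
\Ind(\Sigma)\geq\frac{k}{600\,\Lambda^6}-\frac{m+2}{2\Lambda^2}.
\end{equation}
\end{theoremA}

\begin{corollaryA}\label{corB}
An $F$-stable self-shrinker $\Sigma^m$ with $|A|\leq\Lambda$, $\Lambda\geq 1$, has codimension at most $300(m+2)\Lambda^4$.
\end{corollaryA}

Neither the entropy nor the topology appears in these bounds. Note that a bound on $|A|$ does not control the entropy, as the finite coverings of the Clifford torus show.

\smallskip

The next result requires no assumption on the curvature. Let $u_0=1,u_1,\dots,u_n$ be an $L^2(d\sigma)$-orthonormal basis of the affine functions of $\R^n$, restricted to $\Sigma$, and set
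$$
K=\sum_{i=0}^nu_i^2 .
$$
The function $K$ does not depend on the basis, and its integral is $n+1$.

\begin{theoremA}\label{thmC}
Every self-shrinker $\Sigma^m\to\R^n$ satisfies
\begin{equation}\label{eqC}
\int_\Sigma\frac{4|x|^2|H|^2}{(m+|x|^2)^2}\,K\,d\sigma\leq m+2+\I(\Sigma).
\end{equation}
Equality holds for the round sphere of radius $\sqrt m$ in $\R^{m+1}$.
\end{theoremA}

If $\Sigma$ is minimal in the sphere of radius $\sqrt m$, the factor multiplying $K$ is identically $1$, and \eqref{eqC} reads $\I(\Sigma)\geq k-1$. This contains the fact, proved in \cite{ALW}, that such a self-shrinker is $F$-unstable when $k\geq2$. In general we obtain the following estimates.

\begin{corollaryA}\label{corD}
Let $\Sigma^m\to\R^n$ be a self-shrinker.

{\rm(a)} For $\delta>0$, let $\Sigma_\delta$ be the set of points where $|x|^2\leq4m+8$ and $|H|^2<\delta$. Then
$$
n+1\leq\frac{4(m+2)}{\delta}\big(m+2+\I(\Sigma)\big)+C_m\vol(\Sigma_\delta),
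$$
where $C_m$ depends only on $m$. In particular, if $\Sigma$ is $F$-stable and $|H|^2\geq\delta$ in the ball $|x|^2\leq 4m+8$, then $n<4(m+2)^2/\delta$.

{\rm(b)} If $\Sigma$ is $F$-stable, then for every $j\leq n$ there is a $j$-dimensional subspace $E\subseteq\R^n$ such that
$$
\int_\Sigma\frac{4|x|^2|H|^2}{(m+|x|^2)^2}\,\mathrm{dist}(x,E)^2\,d\sigma\leq\frac{m(m+2)}{j+1}.
$$
\end{corollaryA}

For stable self-shrinkers, part (a) localizes \eqref{CMbound}, which is the limiting case $\delta\to\infty$: only the volume of the almost minimal part has to be counted.

\smallskip

Our last result says that a stable singularity of higher codimension cannot be isotropic.

\begin{theoremA}\label{thmE}
Let $\Sigma^m\to\R^n$, $m\geq2$, be a self-shrinker which is invariant under a subgroup of $O(n)$ that acts irreducibly on $\R^n$ and contains $-\mathrm{Id}$. If $k\geq2$, then $\Sigma$ is not $F$-stable.
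\end{theoremA}

Together with \cite{CM1}, this shows that the round sphere is the only embedded $F$-stable self-shrinker with such a symmetry group, whatever the codimension.

\begin{remark}
These results fall short of the conjecture in \cite{CM3}. We do not bound the entropy of stable self-shrinkers, and we do not bound their codimension in terms of $m$ alone. What we show is that, along any sequence of $m$-dimensional $F$-stable self-shrinkers with $k\to\infty$, the quantity $\sup|A|$ must grow at least like $k^{1/4}$, and $\vol(\Sigma_\delta)$ must grow at least like $k$ for every fixed $\delta>0$.
\end{remark}

The proofs average $Q$ over families of test fields, an idea which goes back to Simons \cite{Sim} and to Lawson and Simons \cite{LS}. As in \cite{Sav} and \cite{IRS}, the estimates are deduced from a comparison between the stability operator and a weighted Laplacian. Fields of the form $\varphi a^\perp$ and $\varphi H$ were used in \cite{CM3}, and Ohnita \cite{Ohn} averaged over linear vector fields in his study of projective spaces.

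When $\varphi$ is a linear function, the average of $Q(\varphi a^\perp)$ over $a$ is exactly zero, so these fields alone give no bound on the codimension. We deform them in two ways so as to make the average negative. For Theorem \ref{thmC} we replace the parallel frame of $\R^n$ by its image under an inversion of $\R^{n+1}$. For Theorem \ref{thmA} we add a term built from $A$. In both cases, the trivial directions \eqref{trivial} can compensate only for an amount which is bounded in terms of $m$.

\section{A comparison theorem}

\subsection{The basic equations}

We write $\dv_fX=\dv X-\scal xX$ and $\Delta_f=-\dv_f\nabla$, so that $\Delta_f$ is non-negative. For $a\in\R^n$ and $X$ tangent to $\Sigma$, differentiation gives
\begin{equation}\label{first}
\nabla^\perp_Xa^\perp=-A(X,a^T),\qquad \nabla_Xa^T=A^{a^\perp}X,\qquad \nabla^\perp_Xx^\perp=-A(X,x^T).
\end{equation}
From \eqref{SS} we get
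\begin{equation}\label{drift}
\Delta_f\scal ax=\scal ax,\qquad \dv_f\,x^T=m-|x|^2 .
\end{equation}
For any normal field $V$ and any compactly supported function $\varphi$, integration by parts yields
\begin{equation}\label{ibp}
Q(\varphi V)=\int_\Sigma\Big(|\nabla\varphi|^2|V|^2+\varphi^2\scal{L_fV}{V}\Big)d\sigma .
\end{equation}
If $u$ is a linear function, the Leibniz rule together with \eqref{trivial}, \eqref{first} and \eqref{drift} gives
\begin{equation}\label{Llinear}
L_f(u\,a^\perp)=2A(\nabla u,a^T).
\end{equation}

We fix smooth cut-off functions $\zeta_r=\zeta(|x|/r)$, where $0\leq\zeta\leq1$, $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. They have compact support in $\Sigma$, by properness. Since functions of polynomial growth are $\sigma$-integrable, these cut-offs justify the integrations by parts below.

In particular, by \eqref{drift}, linear functions have mean zero and $\int_\Sigma|x|^2d\sigma=m$. Hence $u_1,\dots,u_n$ are linear, and
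\begin{equation}\label{ortho}
(u_i,u_j)=(\nabla u_i,\nabla u_j)=\delta_{ij}\qquad\text{for } 1\leq i,j\leq n.
\end{equation}

Our test fields will not be orthogonal, but they will satisfy a weaker condition. A finite family $(V_\alpha)$ of functions, or of normal fields, is called {\it $\beta$-Bessel} if
$$
\sum_\alpha(V_\alpha,\xi)^2\leq\beta\norm\xi^2\qquad\text{for all }\xi\in L^2.
$$
Orthonormal families are $1$-Bessel. The condition is preserved when all the $V_\alpha$ are multiplied by $\zeta_r$.

\begin{lemma}\label{bessel}
A $\beta$-Bessel family of compactly supported normal fields satisfies
$$
\sum_\alpha Q_F(V_\alpha)\geq-\beta\,\I(\Sigma),\qquad \sum_\alpha Q(V_\alpha)\geq-\beta\big(n+2+\I(\Sigma)\big).
$$
\end{lemma}

\begin{proof}
Diagonalize the operator $\xi\mapsto\sum_\alpha(V_\alpha,\xi)V_\alpha$ on the span of the family. This gives
$$
\sum_\alpha V_\alpha\otimes V_\alpha=\sum_jt_j\,\xi_j\otimes\xi_j,
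$$
where the $\xi_j$ are orthonormal and $0\leq t_j\leq\beta$. Therefore
$$
\sum_\alpha Q_F(V_\alpha)=\sum_jt_jQ_F(\xi_j)\geq\beta\sum_{Q_F(\xi_j)<0}Q_F(\xi_j)\geq-\beta\,\I(\Sigma).
$$
The ranges of $\pi_1$ and $\pi_2$ have dimension at most $n$ and $1$ respectively. Hence $\sum_\alpha\norm{\pi_1V_\alpha}^2\leq\beta n$ and $\sum_\alpha\norm{\pi_2V_\alpha}^2\leq\beta$, and the second inequality follows from \eqref{QF}.
\end{proof}

\subsection{The comparison theorem and the proofs of Theorem \ref{thmC} and Corollary \ref{corD}}

For a parameter $\tau\geq m$, put
$$
\gamma_\tau=\frac{4(|x|^2+\tau-m)}{(|x|^2+\tau)^2}\,|H|^2 .
$$
Since $|H|\leq|x|$, we have $0\leq\gamma_\tau\leq4$.

\begin{theorem}\label{comparison}
Let $\Sigma^m\to\R^n$ be a self-shrinker and let $\tau\geq m$. If $(\varphi_\alpha)$ is a $1$-Bessel family of smooth functions in $W^{1,2}(d\sigma)$, then
$$
\sum_\alpha\int_\Sigma\Big(k\big(\varphi_\alpha^2-|\nabla\varphi_\alpha|^2\big)+\gamma_\tau\varphi_\alpha^2\Big)d\sigma\leq n+2+\I(\Sigma).
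$$
\end{theorem}

In the compact case, this compares the sum of the negative eigenvalues of $L_f$ with that of the scalar operator $k(\Delta_f-1)-\gamma_\tau$. The proof is given in Section \ref{secproof}. We first derive its consequences.

\begin{proof}[Proof of Theorem \ref{thmC}]
Apply Theorem \ref{comparison} to $u_0,\dots,u_n$. The quantity $\norm{u_i}^2-\norm{\nabla u_i}^2$ equals $1$ for $i=0$ and, by \eqref{ortho}, vanishes for $i\geq1$. As $n-k=m$, we obtain
\begin{equation}\label{general}
\int_\Sigma\gamma_\tau K\,d\sigma\leq m+2+\I(\Sigma).
\end{equation}
The choice $\tau=m$ gives \eqref{eqC}. On the round sphere $\gamma_m=1$, $\int_\Sigma K\,d\sigma=m+2$ and $\I(\Sigma)=0$, so equality holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
(a) Let $\Omega$ be the part of $\Sigma$ where $|x|^2\leq4m+8$. Integrating $\dv_f(u_i^2x^T)$ and using \eqref{drift}, we find
$$
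\int_\Sigma|x|^2u_i^2\,d\sigma=m+2\int_\Sigma u_i\scal{x}{\nabla u_i}\,d\sigma\leq m+\frac12\int_\Sigma|x|^2u_i^2\,d\sigma+2 .
$$
Thus $\int_\Sigma|x|^2K\,d\sigma\leq(2m+4)(n+1)$, and by Chebyshev's inequality
\begin{equation}\label{half}
\int_\Omega K\,d\sigma\geq\frac{n+1}{2}.
\end{equation}

The function $s\mapsto(s+m)/(s+2m)^2$ decreases for $s\geq0$. Hence on $\Omega$
$$
\gamma_{2m}\geq\frac{5m+8}{(3m+4)^2}|H|^2\geq\frac{|H|^2}{2(m+2)},
$$
and \eqref{general} gives
\begin{equation}\label{large}
\int_{\Omega\setminus\Sigma_\delta}K\,d\sigma\leq\frac{2(m+2)}\delta\big(m+2+\I(\Sigma)\big).
\end{equation}

It remains to estimate $K$ on $\Sigma_\delta$. If $u$ is linear or constant, \eqref{drift} implies
$$
\dv\nabla(u^2)\geq-\big(2+\tfrac12|x|^2\big)u^2,
$$
while $|H|\leq|x|$. The mean value inequality on submanifolds \cite{MS} has a constant which is independent of the codimension. It shows that, for $p\in\Omega$,
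$$
u(p)^2\leq C\int_{\{|x-x(p)|<1\}}u^2\,d\mu\leq C'\vol_f(\Sigma)\norm u^2,
$$
with $C$ and $C'$ depending only on $m$. Now $\sum_{i\geq1}u_i(p)^2=u(p)^2$ for a suitable linear function $u$ of unit norm. So $K\leq2C'\vol_f(\Sigma)$ on $\Omega$, and
$$
\int_{\Sigma_\delta}K\,d\sigma\leq2C'\vol(\Sigma_\delta).
$$
Adding this to \eqref{large} and comparing with \eqref{half} proves (a).

(b) Choose orthonormal coordinates of $\R^n$ such that $(x_i,x_l)=c_i\delta_{il}$, with $c_1\geq\dots\geq c_n>0$. We may take $u_i=x_i/\sqrt{c_i}$. Since $\sum_ic_i=m$, we have $c_i\leq m/i$. If $E$ is spanned by the first $j$ axes, then
$$
\mathrm{dist}(x,E)^2=\sum_{i>j}c_iu_i^2\leq\frac{m}{j+1}K,
$$
and the assertion follows from \eqref{eqC}.
\end{proof}

\section{Proof of Theorem \ref{comparison}}\label{secproof}

\subsection{The test fields and the main computational lemma}

Regard $\R^n$ as the subspace $\R^n\times\{0\}$ of $\R^{n+1}$, and define along $\Sigma$
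$$
y=(x,\sqrt\tau),\qquad\rho=|y|^2=|x|^2+\tau,\qquad Rv=v-\frac{2\scal vy}{\rho}\,y .
$$
The reflection $R$ is symmetric and orthogonal. Up to a scalar factor, it is the differential of an inversion centred at $(0,-\sqrt\tau)$. For an orthonormal basis $e_1,\dots,e_{n+1}$ of $\R^{n+1}$, let
$$
E_b=(Re_b)^\perp,\qquad b=1,\dots,n+1,
$$
where $\perp$ is the projection onto the $k$-dimensional normal space of $\Sigma$ in $\R^n$.

The following lemma reflects the conformal invariance of the trace-free second fundamental form.

\begin{lemma}\label{frames}
For every normal vector $\xi$ one has $\sum_b\scal{E_b}\xi^2=|\xi|^2$. Moreover,
\begin{equation}\label{energy}
\sum_b|\nabla^\perp E_b|^2=|A|^2-\gamma_\tau .
\end{equation}
Consequently, for every compactly supported function $\varphi$,
\begin{equation}\label{trace}
\sum_bQ(\varphi E_b)=\int_\Sigma\Big(k\big(|\nabla\varphi|^2-\varphi^2\big)-\gamma_\tau\varphi^2\Big)d\sigma .
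\end{equation}
\end{lemma}

\begin{proof}
The first assertion holds because $\scal{E_b}\xi=\scal{e_b}{R\xi}$.

Fix $p\in\Sigma$ and a local orthonormal normal frame $\nu_1,\dots,\nu_k$ with $\nabla^\perp\nu_l=0$ at $p$. Since $E_b=\sum_l\scal{e_b}{R\nu_l}\nu_l$, at $p$ we have
$$
\sum_b|\nabla^\perp E_b|^2=\sum_l|D(R\nu_l)|^2 .
$$
Let $X\in T_p\Sigma$ and $\nu=\nu_l$. Using $D_Xy=X$ and $\scal X\nu=0$, we compute
$$
(D_XR)\nu=-\frac{2\scal x\nu}{\rho}\Big(X-\frac{2\scal Xy}{\rho}\,y\Big)=-\frac{2\scal x\nu}{\rho}\,RX .
$$
As $D_X\nu=-A^\nu X$ at $p$, it follows that
$$
D_X(R\nu)=-R\Big(A^\nu X+\frac{2\scal x\nu}\rho X\Big).
$$
Take the squared norm, and sum over $\nu$ and over an orthonormal basis of $T_p\Sigma$. By \eqref{SS},
$$
\sum_b|\nabla^\perp E_b|^2=|A|^2+\frac{4\scal xH}{\rho}+\frac{4m|x^\perp|^2}{\rho^2}=|A|^2-\frac{4(\rho-m)}{\rho^2}|H|^2 ,
$$
which is \eqref{energy}.

By the first assertion, $\sum_b|A^{E_b}|^2=|A|^2$ and $\sum_b|E_b|^2=k$. Differentiating the latter identity gives $\sum_b\scal{E_b}{\nabla^\perp E_b}=0$. Inserting these facts and \eqref{energy} in the definition of $Q$, we obtain \eqref{trace}.
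\end{proof}

\subsection{End of proof of Theorem \ref{comparison}}

Consider the fields $V_{\alpha b}=\zeta_r\varphi_\alpha E_b$. For any normal field $\xi\in L^2$,
$$
\sum_{\alpha,b}(V_{\alpha b},\xi)^2=\sum_b\sum_\alpha\big(\varphi_\alpha,\zeta_r\scal{E_b}\xi\big)^2\leq\sum_b\int_\Sigma\scal{E_b}\xi^2d\sigma=\norm\xi^2 .
$$
So the family is $1$-Bessel. Lemma \ref{bessel} and \eqref{trace} give
$$
\sum_\alpha\int_\Sigma\Big(k\big(|\nabla(\zeta_r\varphi_\alpha)|^2-\zeta_r^2\varphi_\alpha^2\big)-\gamma_\tau\zeta_r^2\varphi_\alpha^2\Big)d\sigma\geq-\big(n+2+\I(\Sigma)\big).
$$
Since $\gamma_\tau$ is bounded, we may let $r\to\infty$, and the theorem follows. \qed

\section{Bounded curvature: proof of Theorem \ref{thmA}}

In this section $|A|\leq\Lambda$ with $\Lambda\geq1$. Then $Q$ and $Q_F$ are continuous on the space of $W^{1,2}(d\sigma)$ normal fields. By using the cut-offs $\zeta_r$, we see that Lemma \ref{bessel} holds for smooth fields in this space.

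Moreover, $Q_F(V)\geq-(1+\Lambda^2)\norm V^2$. Diagonalizing $Q_F$ on the span of any orthonormal family, we get
$$
\I(\Sigma)\leq2\Lambda^2\,\Ind(\Sigma).
$$
Thus \eqref{eqA2} follows from \eqref{eqA}.

Write $J=m+2+\I(\Sigma)$. Inequality \eqref{eqA} is trivial when $k<2J$, so we assume from now on that
\begin{equation}\label{assume}
k\geq2J .
\end{equation}

\subsection{Three lemmas}

Let $e_1,\dots,e_n$ be an orthonormal basis of $\R^n$. For $1\leq i,b\leq n$ define
$$
V_{ib}=u_i\,e_b^\perp,\qquad W_{ib}=A(\nabla u_i,e_b^T),
$$
and put
$$
\alpha_i=\int_\Sigma|A(\nabla u_i,\cdot)|^2d\sigma=\sum_b\norm{W_{ib}}^2,\qquad\alpha=\sum_{i=1}^n\alpha_i .
$$

We will use two standard facts. By the Gauss equation, the Bakry--\'Emery tensor of $\Sigma$ is $\mathrm{Ric}_f(X,X)=|X|^2-|A(X,\cdot)|^2$ (see \cite{CM3}). Since $\Delta_fu_i=u_i$, the integrated Bochner formula then gives
\begin{equation}\label{bochner}
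\int_\Sigma|\nabla^2u_i|^2d\sigma=\alpha_i .
\end{equation}
The Simons inequality for self-shrinkers of arbitrary codimension (see \cite{CL}) implies
\begin{equation}\label{simons}
-\tfrac12\Delta_f|A|^2\geq|\nabla A|^2-2|A|^4 .
\end{equation}

\begin{lemma}\label{lower}
One has $\alpha\geq k/4$.
\end{lemma}

\begin{proof}
Let $\varphi_{ib}=m^{-1/2}\scal{\nabla u_i}{e_b}$. The fields $\nabla u_i$ are orthonormal by \eqref{ortho}. So, for any function $\psi\in L^2$,
$$
\sum_{i,b}(\varphi_{ib},\psi)^2=\frac1m\sum_b\sum_i(\nabla u_i,\psi e_b^T)^2\leq\frac1m\sum_b\norm{\psi e_b^T}^2=\norm\psi^2 .
$$
The family is therefore $1$-Bessel, and $\sum_{i,b}\norm{\varphi_{ib}}^2=n/m$.

The Euclidean derivative of $\nabla u_i$ has tangential part $\nabla^2u_i$ and normal part $A(\nabla u_i,\cdot)$. Hence \eqref{bochner} gives $\sum_{i,b}\norm{\nabla\varphi_{ib}}^2=2\alpha/m$. Since $\gamma_\tau\geq0$, Theorem \ref{comparison} yields
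$$
\frac km(n-2\alpha)\leq n+2+\I(\Sigma)=k+J .
$$
By \eqref{assume}, we conclude that $2\alpha\geq k-mJ/k\geq k-m/2\geq k/2$.
\end{proof}

\begin{lemma}\label{upper}
The fields $W_{ib}$ belong to $W^{1,2}(d\sigma)$, and $\sum_{i,b}Q(W_{ib})\leq75\Lambda^4\alpha$.
\end{lemma}

\begin{proof}
Testing \eqref{simons} with $\zeta_r^2$ shows that $\nabla A\in L^2(d\sigma)$. We may then test it with the bounded function $|\nabla u_i|^2$, whose gradient is also bounded. Setting $S_i=\int_\Sigma|\nabla A|^2|\nabla u_i|^2d\sigma$ and using \eqref{bochner}, we get
$$
S_i\leq2\Lambda^4+2\Lambda\int_\Sigma|\nabla A||\nabla u_i||\nabla^2u_i|\,d\sigma\leq2\Lambda^4+\tfrac12S_i+2\Lambda^2\alpha_i .
$$
That is, $S_i\leq4\Lambda^4+4\Lambda^2\alpha_i$.

By \eqref{first},
$$
\nabla^\perp_XW_{ib}=(\nabla_XA)(\nabla u_i,e_b^T)+A(\nabla_X\nabla u_i,e_b^T)+A\big(\nabla u_i,A^{e_b^\perp}X\big).
$$
The sum $\sum_b|\nabla^\perp W_{ib}|^2$ is independent of the basis $(e_b)$. At a given point we may thus compute it in a basis made of tangent and normal vectors. The first two terms vanish when $e_b$ is normal, and the third vanishes when $e_b$ is tangent. Therefore
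$$
\sum_b|\nabla^\perp W_{ib}|^2\leq2|\nabla A|^2|\nabla u_i|^2+2\Lambda^2|\nabla^2u_i|^2+\Lambda^2|A(\nabla u_i,\cdot)|^2 .
$$
Integrating and summing over $i$, we obtain
$$
\sum_{i,b}Q(W_{ib})\leq\sum_{i,b}\norm{\nabla^\perp W_{ib}}^2\leq8n\Lambda^4+11\Lambda^2\alpha .
$$
Finally, $n\leq2k\leq8\alpha$ by \eqref{assume} and Lemma \ref{lower}.
\end{proof}

There may be as many as $n$ trivial directions. The next lemma shows that their total contribution is nevertheless bounded independently of $n$. Write
$$
P(V)=\norm{\pi_1V}^2+2\norm{\pi_2V}^2,
$$
so that $Q_F=Q+P$.

\begin{lemma}\label{projections}
The family $(V_{ib})$ is $1$-Bessel and the family $(W_{ib})$ is $\Lambda^2$-Bessel. Moreover,
$$
\sum_{i,b}P(V_{ib})\leq m+2,\qquad\sum_{i,b}P(W_{ib})\leq2(m+2)\Lambda^2 .
$$
\end{lemma}

\begin{proof}
Let $\xi$ be a normal field, seen as a map to $\R^n$. Apply Bessel's inequality first to $1,u_1,\dots,u_n$ and then to $\nabla u_1,\dots,\nabla u_n$. This gives
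\begin{align}
\sum_{i,b}(V_{ib},\xi)^2&=\sum_{i,b}\big(u_i,\scal{e_b}\xi\big)^2\leq\norm\xi^2-\Big|\int_\Sigma\xi\,d\sigma\Big|^2,\label{BV}\\
\sum_{i,b}(W_{ib},\xi)^2&=\sum_{i,b}(\nabla u_i,A^\xi e_b^T)^2\leq\int_\Sigma|A^\xi|^2d\sigma\leq\Lambda^2\norm\xi^2.\label{BW}
\end{align}
The first assertion follows. It also follows that the terms with $\pi_2$ contribute at most $2$ and $2\Lambda^2$ to the two sums.

The symmetric endomorphism $a\mapsto\int_\Sigma a^\perp d\sigma$ of $\R^n$ has trace $k$. Let $a_1,\dots,a_n$ be an orthonormal basis of eigenvectors, with eigenvalues $g_c\in[0,1]$, so that
$$
\sum_c(1-g_c)=m.
$$
The fields $T_c=a_c^\perp/\sqrt{g_c}$ with $g_c>0$ form an orthonormal basis of the range of $\pi_1$, and $\int_\Sigma T_c\,d\sigma=\sqrt{g_c}\,a_c$. By \eqref{BV},
$$
\sum_{i,b}\norm{\pi_1V_{ib}}^2\leq\sum_c(1-g_c)=m .
$$

For the second family we use \eqref{BW}. The sum of $|A^{T_c}|^2$ over the indices with $g_c\geq\frac12$ is at most $2|A|^2$ at every point. There are fewer than $2m$ other indices, and each of them contributes at most $\Lambda^2$. Hence $\sum_{i,b}\norm{\pi_1W_{ib}}^2\leq2(m+1)\Lambda^2$.
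\end{proof}

\subsection{End of proof of Theorem \ref{thmA}}

By \eqref{Llinear} we have $L_fV_{ib}=2W_{ib}$. Since $\sum_be_b^T\otimes e_b^\perp=0$, we also have $\sum_b\scal{W_{ib}}{V_{ib}}=0$ pointwise. Therefore
$$
\sum_{i,b}Q(V_{ib})=0,\qquad\sum_{i,b}Q(V_{ib},W_{ib})=2\alpha ,
$$
where $Q(\cdot,\cdot)$ is the bilinear form associated with $Q$.

Let $t=1/(75\Lambda^4)$ and $X_{ib}=V_{ib}-tW_{ib}$. By Lemmas \ref{lower} and \ref{upper},
$$
\sum_{i,b}Q(X_{ib})\leq-4t\alpha+75\Lambda^4t^2\alpha=-3t\alpha\leq-\frac{k}{100\Lambda^4}.
$$
By Lemma \ref{projections}, the family $(X_{ib})$ is $\beta$-Bessel with $\beta=(1+t\Lambda)^2\leq2$, and
$$
\sum_{i,b}P(X_{ib})\leq2(m+2)+4t^2\Lambda^2(m+2)\leq3(m+2).
$$
Lemma \ref{bessel} now gives
$$
-2\,\I(\Sigma)\leq\sum_{i,b}Q_F(X_{ib})\leq-\frac k{100\Lambda^4}+3(m+2),
$$
which implies \eqref{eqA}. \qed

\section{The symmetric case: proof of Theorem \ref{thmE}}

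No bound on the curvature is assumed here. Suppose, for a contradiction, that $\Sigma$ is $F$-stable. We abbreviate
$$
s=|x|^2,\qquad h=|x^\perp|^2=|H|^2,\qquad\eta=\int_\Sigma h\,d\sigma .
$$
If $\eta=0$, then $\Sigma$ is a smooth cone, hence an $m$-plane, and this is excluded because $k>0$. So we can define
$$
\bar s=\frac1\eta\int_\Sigma sh\,d\sigma .
$$
We will derive two incompatible inequalities for $\bar s$ and $\eta$.

The symmetry enters in two ways. Every invariant symmetric matrix is a multiple of the identity, by irreducibility. Every quantity which is odd under $x\mapsto-x$ has integral zero.

\medskip

{\bf Step 1.} We show that
\begin{equation}\label{step1}
\eta\geq2(2\bar s-m).
\end{equation}
We use the test fields $\zeta_rx_ax^\perp$, $a=1,\dots,n$. By \eqref{trivial} and \eqref{ibp},
$$
\lim_{r\to\infty}\sum_aQ(\zeta_rx_ax^\perp)=\int_\Sigma(m-2s)h\,d\sigma=\eta(m-2\bar s).
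$$
By parity, $\pi_2(x_ax^\perp)=0$.

To find $\pi_1(x_ax^\perp)$, consider the matrix $B_{ab}=(x_ax^\perp,e_b^\perp)$. The tangent field $x_a\nabla x_b-x_b\nabla x_a$ has zero weighted divergence by \eqref{drift}, so it is $L^2$-orthogonal to $x^T=\frac12\nabla s$. This says that $B$ is symmetric. Its trace is $\eta$, and therefore $B=(\eta/n)\mathrm{Id}$. In the same way, $(e_a^\perp,e_b^\perp)=(k/n)\delta_{ab}$. It follows that
$$
\sum_a\norm{\pi_1(x_ax^\perp)}^2=\frac{\eta^2}{k}.
$$
Stability now gives $m-2\bar s+\eta/k\geq0$. As $k\geq2$, this implies \eqref{step1}.

\medskip

{\bf Step 2.} Let $(S_\alpha)$ be an orthonormal basis of the trace-free symmetric $n\times n$ matrices. Define
$$
q_\alpha=\scal{S_\alpha x}{x},\qquad U_\alpha=(S_\alpha x)^\perp,\qquad Y_\alpha=q_\alpha x^\perp .
$$
These fields are $L^2$-orthogonal to the translations, by parity. They are also orthogonal to $H$, because $B$ and $\int_\Sigma h\,x\otimes x\,d\sigma$ are multiples of the identity.

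By \eqref{Llinear},
$$
L_fU_\alpha=2\sum_{a,b}(S_\alpha)_{ab}\,A(e_a^T,e_b^T).
$$
For matrices $M$ and $M'$, with $M$ symmetric, one has
$$
\sum_\alpha\scal{S_\alpha}{M}\scal{S_\alpha}{M'}=\scal M{M'}-\tfrac1n\,\mathrm{tr}M\,\mathrm{tr}M'.
$$
We combine this with $\sum_be_b^T\otimes e_b^\perp=0$, with $\scal H{x^\perp}=-h$, and with the identity $\scal{x^T}{\nabla h}=-2\scal{A(x^T,x^T)}{x^\perp}$, which follows from \eqref{first}. The result is
$$
\sum_\alpha\scal{L_fU_\alpha}{U_\alpha}=\frac{2h}n,\qquad
\sum_\alpha\scal{L_fU_\alpha}{Y_\alpha}=-\scal{x^T}{\nabla h}+\frac{2sh}{n}.
$$
The $q_\alpha$ are the components of the matrix $x\otimes x-\frac sn\mathrm{Id}$, and $|x^T|^2=s-h$. Hence
$$
\sum_\alpha q_\alpha^2=\Big(1-\frac1n\Big)s^2,\qquad\sum_\alpha|\nabla q_\alpha|^2=2ms+2\Big(1-\frac2n\Big)(s-h).
$$

\medskip

{\bf Step 3.} Note that $\zeta_{2r}=1$ on the support of $\zeta_r$. From Step 2, together with \eqref{trivial}, \eqref{drift} and \eqref{ibp}, we obtain the following limits as $r\to\infty$:
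\begin{align*}
\sum_\alpha Q(\zeta_{2r}U_\alpha)&\to p_0=\frac{2\eta}n,\\
\sum_\alpha Q(\zeta_{2r}U_\alpha,\zeta_rY_\alpha)&\to p_1=\int_\Sigma h\Big(m-s+\frac{2s}n\Big)d\sigma=\eta\Big(m-\Big(1-\frac2n\Big)\bar s\Big),\\
\sum_\alpha Q(\zeta_rY_\alpha)&\to p_2=2\int_\Sigma h\Big(ms+\Big(1-\frac2n\Big)(s-h)-\Big(1-\frac1n\Big)s^2\Big)d\sigma .
\end{align*}
In the second line, the term containing $\nabla h$ is integrated by parts before passing to the limit.

Apply the stability inequality to the fields $\zeta_{2r}U_\alpha+t\zeta_rY_\alpha$, whose projections under $\pi_1$ and $\pi_2$ tend to zero. We get $p_0+2tp_1+t^2p_2\geq0$ for all real $t$, and so $p_1^2\leq p_0p_2$.

By the Cauchy--Schwarz inequality, $\int_\Sigma h^2d\sigma\geq\eta^2$ and $\int_\Sigma hs^2d\sigma\geq\eta\bar s^2$. Consequently
$$
\Big(m-\Big(1-\frac2n\Big)\bar s\Big)^2\leq\frac4n\Big(m\bar s+\Big(1-\frac2n\Big)(\bar s-\eta)-\Big(1-\frac1n\Big)\bar s^2\Big).
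$$
After expanding, this becomes
\begin{equation}\label{step3}
(m-\bar s)^2\leq\frac4n\Big(1-\frac2n\Big)(\bar s-\eta).
\end{equation}

\medskip

{\bf Step 4.} Put $d=m-\bar s$. By \eqref{step1}, $\bar s-\eta\leq3d-m$. The coefficient $\frac4n(1-\frac2n)$ is positive and at most $\frac12$. So \eqref{step3} implies $2d^2\leq3d-m$, that is,
$$
m\leq3d-2d^2\leq\frac98 .
$$
This contradicts $m\geq2$, and the proof is complete. \qed

\end{document}
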